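\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bPhi}{\bar{\Phi}}
\newcommand{\FWER}{\mathrm{FWER}}

\title{A parametric ADDIS principle for online error control\\ in platform trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bonferroni correction can be improved by using the joint distribution of the test statistics, as Dunnett's test does, or by adapting to false and conservative hypotheses, as ADDIS procedures do. Fischer, Bofill Roig and Brannath asked whether the two improvements can be fully combined. We prove a principle with finite-sample control of the familywise error rate that combines them for normal statistics with known nonnegative correlations. For monotone adaptive procedures, the sum in the ADDIS condition can be replaced by the exact Dunnett probability, and the resulting condition is necessary up to the usual factor $1-\lambda$ in the levels. The principle does not require any of the p-values to be independent. In trials with a common or accumulating control group, conflict sets disappear altogether. We obtain a uniform improvement of the ADDIS-Graph, an adaptive Dunnett test, and an online procedure that can succeed with asymptotically fewer patients than the offline step-down Dunnett test. Discarding is included, although the level it releases cannot always be reused on the same terms. The proof rests on a new symmetrization inequality for Gaussian measure.
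\end{abstract}

\section{Introduction}\label{sec:intro}

In online multiple testing, hypotheses $H_1,H_2,\ldots$ arrive one at a time and each is decided without knowledge of the later ones \citep{FS}. A leading example is a platform trial, where new treatment arms keep joining a study with a shared control group \citep{Retal}. The familywise error rate (FWER) is controlled at level $\alpha$ if the p-values $P_i$ are compared with fixed levels $\alpha_i$ that sum to $\alpha$. This Bonferroni correction is wasteful for two reasons.

First, it spends level on hypotheses that are false or lie deep inside the null. Building on adaptation \citep{Storey} and discarding \citep{ZSS}, Tian \& Ramdas (2021) \citep{TR} showed that it suffices to require the ADDIS condition
\begin{align}
\sum_{i=1}^n \frac{\alpha_i}{\tau_i-\lambda_i}\,T_i\leq \alpha \quad\text{for all } n,\qquad T_i=\ind\{\lambda_i<P_i\leq\tau_i\}. \label{eq:addis}
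\end{align}
Only the \emph{retained} hypotheses, those with $T_i=1$, are charged. However, $\alpha_i$ must not use the p-values in a conflict set $\mathcal{X}_i$, which contains all earlier p-values that depend on $P_i$ \citep{ZRJ}. If all arms share control patients, no adaptation is left.

Second, the shared controls make the statistics positively correlated. The probability of a false rejection can then be far below the sum of the levels. Dunnett's test \citep{Dunnett} and its stepwise and graphical versions \citep{MPG,Bretz11} use this probability in place of the sum. They reuse level only after a rejection.

Fischer, Bofill Roig \& Brannath (2023) \citep{FBB} introduced ADDIS-Graphs, which carry the graphical approach \citep{BWBP} over to condition \eqref{eq:addis}. They also incorporated the correlations within independent batches, for $\tau_i=1$. They left open whether the entire joint distribution can be exploited while adapting to the number of false hypotheses, and whether discarding can be added. The difficulty is that a Dunnett probability is computed for fixed levels. Adaptive levels are random, and even if $\alpha_i$ is independent of $P_i$, it depends on other p-values in the same probability. Related results assume independence or block dependence \citep{FG,GS,Fischer}, or are asymptotic in the sample size \citep{JFB}.

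In this paper, we answer these questions for normal statistics with nonnegative correlations, the standard model for comparisons with shared controls. We also go beyond them in one respect: the resulting procedures can adapt when \emph{all} p-values are dependent. For this we use the conditional calibration of Fithian \& Lei (2022) \citep{FL}, which bounds the contribution of each hypothesis separately and adds up the bounds. Our main theorem shows that, under a monotonicity condition, the bounds can be combined by Dunnett's formula instead.

\subsection{Overview of the paper}

Section \ref{sec:setting} fixes the setting. Section \ref{sec:principle} contains the parametric ADDIS principle, the Gaussian inequality behind it, and a converse. In Section \ref{sec:graph} we uniformly improve the ADDIS-Graph. In Section \ref{sec:common} we treat trials without independent p-values and quantify the gain in power. Section \ref{sec:discard} examines how far discarding can be taken. All proofs are in the Appendix.

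\section{Problem setting}\label{sec:setting}

We test $H_i:\mu_i\leq0$ with jointly normal statistics $Z_i$ that have means $\mu_i$, unit variances and known correlations $\Sigma_{ij}\geq 0$. Let $\varphi$ be the standard normal density and $\bPhi$ its survival function. Hypothesis $H_i$ is rejected if $P_i=\bPhi(Z_i)\leq\alpha_i$. The FWER is the probability of rejecting some $H_i$ with $i\in I_0=\{i:\mu_i\leq0\}$. It is controlled strongly at level $\alpha\in(0,1)$ if it is at most $\alpha$ for every $\mu$.

The FWER of an infinite sequence is the increasing limit of the FWERs of its initial segments. We therefore fix an arbitrary $n$, which an online procedure need not know, and write $Z\sim N(\mu,\Sigma)$ for the first $n$ statistics. We assume that $\Sigma$ is positive definite and that all functions are Borel measurable. The thresholds $0\leq\lambda_i<\tau_i\leq1$ are fixed, and products of vectors are taken coordinatewise.

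Let $X\sim N(0,\Sigma)$ and $U_i=\bPhi(X_i)$. The \emph{Dunnett function} is
\begin{align*}
D(u)=\Prob(U_i\leq u_i \text{ for some } i\leq n),\qquad u\in[0,\infty)^n .
\end{align*}
It is nondecreasing and satisfies $D(u)\leq\sum_iu_i$. It is a deterministic function, so a random argument is plugged in after the probability has been computed.

Let $\Sigma_i$ be the $i$-th column of $\Sigma$ and put
\[
\pi_i z=z-z_i\Sigma_i .
\]
Then $\pi_iZ$ is the residual of $Z$ after regression on $Z_i$, and it is independent of $Z_i$.

\begin{definition}[Partial conflict sets and monotone charges]\label{def:mono}
The \emph{partial conflict set} of $H_i$ is
\[
\mathcal{Y}_i=\{j:\ \Sigma_{jk}<\Sigma_{ji}\Sigma_{ik}\text{ for some } k\}.
\]
A \emph{charge} for $H_i$ is a function $u_i:\R^n\to[0,1]$. It is \emph{monotone} if it does not depend on $z_j$ for $j\in\mathcal{Y}_i$ and is nondecreasing in every other $z_j$ with $j\neq i$. Its dependence on $z_i$ is unrestricted.
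\end{definition}

Thus $j\in\mathcal{Y}_i$ means that, given $Z_i$, the statistic $Z_j$ is negatively correlated with some other statistic. The summands in \eqref{eq:addis} are examples of charges. For them, monotonicity says that stronger evidence against other hypotheses never lowers $\alpha_i$.

\begin{lemma}\label{lem:design}
If $\Sigma_{ij}=0$, then $j\notin\mathcal{Y}_i$. Furthermore, suppose that patient outcomes are independent and normal with a common known variance, and that $Z_i$ compares the mean of the $n_i$ patients of arm $i$ with the mean of the first $N_i$ control patients. Then $\mathcal{Y}_i=\emptyset$ for all $i$, whatever the numbers $n_i$ and $N_i$.
\end{lemma}

The second statement covers a common control group as well as platform trials that use all controls recruited so far. In these designs the ordinary conflict sets contain the whole past.

\section{The parametric ADDIS principle}\label{sec:principle}

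We give each hypothesis two charges. The monotone charges are combined by the Dunnett function, and the others are summed. The level of $H_i$ is the average of its charges when $Z_i$ is redrawn from $N(0,1)$ and the residual is kept fixed.

\begin{theorem}[Parametric ADDIS principle]\label{thm:main}
Let $u_i$ be monotone charges and $v_i$ arbitrary charges with $u_i+v_i\leq1$. Test $H_i$ at level
\begin{align}
\alpha_i=\int_{\R}(u_i+v_i)(\pi_iZ+x\Sigma_i)\,\varphi(x)\,dx. \label{eq:level}
\end{align}
Then, for every $\mu$,
\begin{align}
\FWER\leq\E\Big[D\big(u_1(Z),\ldots,u_n(Z)\big)+\sum_{i=1}^nv_i(Z)\Big]. \label{eq:bound}
\end{align}
In particular, the FWER is controlled strongly if
\begin{align}
D\big(u_1(z),\ldots,u_n(z)\big)+\sum_{i=1}^nv_i(z)\leq\alpha\quad\text{for all } z. \label{eq:cond}
\end{align}
\end{theorem}

The theorem applies both offline and online. If $u_i$ and $v_i$ depend only on $z_1,\ldots,z_i$, then $\alpha_i$ can be computed at the analysis of arm $i$. When the charges respect the ordinary conflict sets, the integral is trivial and the level can be fixed in advance.

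\begin{corollary}\label{cor:conf}
Let $a_i,b_i\geq0$ be functions of the p-values $P_j$ with $\Sigma_{ij}=0$, and let $a_i$ be nonincreasing in each of them. If always
\[
D(T_1a_1,\ldots,T_na_n)+\sum_{i=1}^nT_ib_i\leq\alpha,
\]
then the levels $\alpha_i=(\tau_i-\lambda_i)(a_i+b_i)$ control the FWER strongly.
\end{corollary}

For $a=0$ this is the ADDIS condition \eqref{eq:addis}. For $b=0$ and $\tau_i=1$ it reads
\begin{align}
D\left(\frac{\alpha_1\ind\{P_1>\lambda_1\}}{1-\lambda_1},\ldots,\frac{\alpha_n\ind\{P_n>\lambda_n\}}{1-\lambda_n}\right)\leq\alpha. \label{eq:adaptive}
\end{align}
This condition uses the joint distribution of all retained hypotheses, with no batch structure, and so answers the first question of \citep{FBB}. For $\lambda_i=0$ and fixed levels it is the exact weighted Dunnett test.

The core of Theorem \ref{thm:main} is the following inequality.

\begin{theorem}[Symmetrization inequality]\label{thm:sym}
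Let $X\sim N(0,\Sigma)$, let $u_1,\ldots,u_n$ be monotone charges, and put $\bar u_i(z)=\int u_i(\pi_iz+x\Sigma_i)\varphi(x)\,dx$. Then
\[
\Prob\big(\bPhi(X_i)\leq\bar u_i(X)\text{ for some } i\big)\leq\E\, D\big(u_1(X),\ldots,u_n(X)\big).
\]
\end{theorem}

If the $u_i$ are indicators of sets, the right-hand side is the probability of their union. The theorem then says that this probability does not increase when each set is symmetrized in the sense of Ehrhard \citep{Ehrhard}, each along its own direction $\Sigma_i$. If, in addition, each $u_i$ depends on $z_i$ only, this is the case of real-valued variables in Neeman's extension \citep{Neeman} of Borell's noise stability theorem \citep{Borell85}; see also \citep{IM}. We use that case in the proof. What is new is that $u_i$ may depend on the other coordinates, as adaptive testing requires.

The next result shows that little can be gained beyond \eqref{eq:adaptive}.

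\begin{proposition}\label{prop:converse}
Let $\lambda_i>0$ for all $i$. Consider any procedure with strong FWER control whose levels $\alpha_i(T)$ are nonincreasing functions of $T=(T_1,\ldots,T_n)$. Then
\[
D\big(t_1\alpha_1(t),\ldots,t_n\alpha_n(t)\big)\leq\alpha\quad\text{for all } t\in\{0,1\}^n .
\]
\end{proposition}

Hence, for $\tau_i=1$, every valid procedure of this kind satisfies \eqref{eq:adaptive} once its levels are multiplied by $1-\lambda_i$. The same factor appears in \eqref{eq:addis}, and it cannot be omitted. Indeed, let $\lambda>\alpha$ and test independent uniform p-values at level $\alpha$ until one exceeds $\lambda$. This satisfies the inequality in Proposition \ref{prop:converse}, but its FWER tends to $\alpha/(\alpha+1-\lambda)>\alpha$.

Condition \eqref{eq:addis} has no such converse. With a common correlation $\rho$, Dunnett's test uses the level $n^{-(1-\rho)+o(1)}$, whereas \eqref{eq:addis} allows an average level of at most $\alpha/n$.

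\section{A uniform improvement of the ADDIS-Graph}\label{sec:graph}

Fix nonnegative weights with $\sum_i\gamma_i\leq1$ and $\sum_{i>j}g_{j,i}\leq1$ for all $j$. The ADDIS-Graph \citep{FBB} tests $H_i$ at level $(\tau_i-\lambda_i)\tilde\alpha_i$, where
\[
\tilde\alpha_i=\alpha\gamma_i+\sum_{j<i}g_{j,i}\tilde\alpha_j-\sum_{j<i}g_{j,i}T_j\tilde\alpha_j .
\]
The last sum is the amount that retained hypotheses withhold from $H_i$. We replace it by a quantity that counts overlapping rejection events only once:
\begin{align}
L_i(u)=\E\Big[\max_{j<i}\,g_{j,i}\ind\{U_j\leq u_j\}\Big]\leq\sum_{j<i}g_{j,i}u_j,\qquad L_1=0. \label{eq:L}
\end{align}

\begin{definition}[Parametric ADDIS-Graph]\label{def:graph}
Suppose that no path of positive weights leads from an index $j\in\mathcal{Y}_i$ to $i$. With $T_j^+=\ind\{P_j>\lambda_j\}$, define recursively
\begin{align*}
a_i&=\alpha\gamma_i+\sum_{j<i}g_{j,i}a_j-L_i(T^+a),\\
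b_i&=L_i(T^+a)-L_i(Ta)+\sum_{j<i}g_{j,i}(1-T_j)b_j .
\end{align*}
The \emph{parametric ADDIS-Graph} uses the levels \eqref{eq:level} with $u_i=T_ia_i$ and $v_i=T_ib_i$.
\end{definition}

Here $a_i$ collects the initial level and the gains from adaptation and correlation, while $b_i$ collects the gains from discarding. If all $\tau_j=1$, then $b=0$.

\begin{theorem}\label{thm:graph}
The parametric ADDIS-Graph controls the FWER strongly.

Furthermore, let $\mathcal{X}_i\supseteq\{j<i:\Sigma_{ij}>0\}$ be conflict sets such that $j\in\mathcal{X}_i$ implies $j\in\mathcal{X}_k$ for $j<k<i$, and let $g_{j,i}=0$ for $j\in\mathcal{X}_i$, as in \citep{FBB}. Then the weights are allowed in Definition \ref{def:graph}, and
\[
\alpha_i=(\tau_i-\lambda_i)(a_i+b_i)\geq(\tau_i-\lambda_i)\tilde\alpha_i\quad\text{for all } i.
\]
The inequality is strict whenever $g_{j,i}T_ja_j>0$ for two different indices $j$.
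\end{theorem}

In the designs with $\mathcal{Y}_i=\emptyset$ from Lemma \ref{lem:design}, every choice of weights is allowed, whereas the ADDIS-Graph has to delete all of its edges.

\section{Adaptive testing with a common control group}\label{sec:common}

Let $\lambda\in(0,1)$ and suppose that all $\mathcal{Y}_i$ are empty. Offline, let $S=\{j:P_j>\lambda\}$ and let $d(S)$ be the common level of Dunnett's test for the hypotheses in $S$. Put $u_i=d(S)$ for $i\in S$ and $u_i=0$ otherwise. These charges are monotone and satisfy \eqref{eq:cond} with $v=0$. Thus \eqref{eq:level} defines an \emph{adaptive Dunnett test} with finite-sample FWER control.

For an online version, let $\Sigma_{ij}=\rho\in(0,1)$ for $i\neq j$, and write $\sigma^2=1-\rho$.

\begin{definition}[Dunnett-Spending]
Let $d_t=\bPhi(\kappa+\sigma\sqrt{2\log t})$, with $\kappa$ such that $D(d_1,\ldots,d_n)\leq\alpha$ for all $n$. \emph{Dunnett-Spending} uses the levels \eqref{eq:level} with $v_i=0$ and
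\[
u_i=\ind\{P_i>\lambda\}\,d_{t(i)},\qquad t(i)=1+\#\{j<i:P_j>\lambda\}.
\]
\end{definition}

This is the parametric counterpart of the Adaptive-Spending of \citep{TR}. We compare procedures by their average power, the expected fraction of false hypotheses that are rejected.

\begin{proposition}\label{prop:power}
A suitable $\kappa$ exists, and Dunnett-Spending controls the FWER strongly. Suppose that at most $n^\beta$ of the first $n$ hypotheses are true, where $0\leq\beta<1$, and that the others have mean $\sqrt{2r\log n}$. As $n\to\infty$, the average power tends
\begin{enumerate}
\item[(a)] to $1$ for Dunnett-Spending, if $r>\sigma^2\max\{\beta,\,1/(1+\sigma^4)\}$;
\item[(b)] to $0$ for the step-down Dunnett test and for every FWER-controlling procedure with fixed levels, if $r<\sigma^2$;
\item[(c)] to $0$ for every procedure that satisfies \eqref{eq:addis} and respects the conflict sets, if $r<1$.
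\end{enumerate}
\end{proposition}

For a given treatment effect, the sample size per arm is proportional to $r$. With equal allocation ($\rho=1/2$) and $\beta\leq0.8$, the three thresholds are $0.4$, $0.5$ and $1$. In this regime of mostly false hypotheses, Dunnett-Spending therefore saves at least $20\%$ of the patients relative to the offline step-down Dunnett test, and at least $60\%$ relative to the ADDIS-Graph. The batch method of \citep{FBB} has a single batch here and falls under (b).

\section{Extensions for discarding}\label{sec:discard}

Discarding raises a level after a \emph{large} p-value, which is not monotone. This is why Definition \ref{def:graph} puts the released level into the sum and not into $D$. Some such precaution is necessary.

\begin{proposition}\label{prop:counter}
For every $\alpha\in(0,1)$, Corollary \ref{cor:conf} becomes false if the $a_i$ are not required to be nonincreasing, already for $n=4$.
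\end{proposition}

However, monotonicity is not needed for independent batches, and under local dependence it can be traded for a delay. Partition the hypotheses into consecutive blocks $B_1,B_2,\ldots$, and let $\ind_B$ denote the indicator vector of a set $B$.

\begin{theorem}\label{thm:delay}
Let $\alpha_i=(\tau_i-\lambda_i)a_i$ with $a_i\in[0,1]$. The FWER is controlled strongly in each of the following cases.
\begin{enumerate}
\item[(a)] Different blocks are uncorrelated, each $a_i$ is an arbitrary function of the p-values in earlier blocks, and always $\sum_lD(Ta\ind_{B_l})\leq\alpha$.
\item[(b)] Blocks that are not adjacent are uncorrelated. For some integer $m\geq1$, each $a_i$ with $i\in B_l$ is an arbitrary function of the p-values in $B_1,\ldots,B_{l-m-1}$, and always
\[
D(T_1a_1,\ldots,T_na_n)\leq\frac{\alpha}{1+\alpha+1/m}.
\]
\end{enumerate}
\end{theorem}

Part (a) adds discarding in the batch setting of \citep{FBB}. Part (b) applies to platform trials with concurrent controls and bounded arm duration, by grouping the arms according to entry periods of that length. It combines adaptation, discarding and the entire joint distribution, at the stated price.

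\section{Discussion}

The parametric ADDIS principle contains the ADDIS condition for normal statistics and Dunnett's test as special cases. It shows that a known correlation structure can be used twice: to replace the Bonferroni sum, and to learn from p-values that conflict sets would exclude.

The results have limits. They concern one-sided z-tests with known nonnegative correlations, and we have not treated estimated variances. With staggered entry and concurrent controls, overlapping arms will often remain in partial conflict, so their results can enter only through the charges $v_i$. Proposition \ref{prop:power} is asymptotic, and we have not studied the size of the gain in small trials. Finally, we do not know the smallest possible loss in Theorem \ref{thm:delay}(b).

\appendix

\section{Derivation of the symmetrization inequality}

Let $\nu$ and $\nu_2$ be the standard Gaussian measures on $\R$ and $\R^2$. We use two known facts.

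\begin{enumerate}
\item[(F1)] \emph{Noise stability} \citep{Neeman}. Let $Y\sim N(0,\Sigma)$, where $\Sigma$ is a correlation matrix with nonnegative entries. Among Borel sets $K_i\subseteq\R$ with given measures $\nu(K_i)$, the probability $\Prob(Y_i\in K_i\text{ for all } i)$ is maximized by half-lines pointing in the same direction. Taking complements, for all Borel sets $E_i\subseteq\R$,
\[
D\big(\nu(E_1),\ldots,\nu(E_n)\big)\leq\Prob(Y_i\in E_i\text{ for some } i).
\]
\item[(F2)] If $\nu(E)\geq\bPhi(y)$ and $h\geq0$, then
\[
\nu(E+h)\geq\bPhi(y+h)\qquad\text{and}\qquad\nu(E+[-h,h])\geq\bPhi(y-h).
\]
The first inequality is the Neyman--Pearson lemma. The second is the Gaussian isoperimetric inequality on the line \citep{Borell75}.
\end{enumerate}

We will represent each charge by a set in the plane and turn it into a half-plane by alternating small rotations with vertical symmetrizations. This is a Gaussian analogue of Brenier's transport-collapse scheme \citep{Brenier}. For a Borel set $B\subseteq\R^2$ with sections $B_x=\{y:(x,y)\in B\}$, let
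\[
B^*=\{(x,y):\bPhi(y)\leq\nu(B_x)\}
\]
be its Ehrhard symmetrization. Let $N\geq4$ be an integer, $\delta=\pi/N$, and let $Q$ be the clockwise rotation by $\delta$. Both $B\mapsto B^*$ and $B\mapsto QB$ preserve $\nu_2$ and inclusions. We say that $B$ \emph{increases in direction} $\vartheta$ if $B+t(\cos\vartheta,\sin\vartheta)\subseteq B$ for all $t\geq0$.

\begin{lemma}\label{lem:plane}
Let $B^0$ increase in direction $\pi/2$, and put $B^k=(QB^{k-1})^*$. Then the half-plane $H=\{(x,y):\bPhi(x)\leq\nu_2(B^0)\}$ satisfies $\nu_2(H\setminus B^{N-1})\leq2\tan\delta$.
\end{lemma}

\begin{proof}
We show by induction that, for $k\leq N-1$, the set $B^k$ increases in all directions in $[\pi/2-k\delta,\pi/2]$. This holds for $k=0$. For $k\geq1$, put $C=QB^{k-1}$ and $\vartheta=\pi/2-k\delta$. By the induction hypothesis, $C$ increases in all directions in $[\vartheta,\pi/2-\delta]$.

The set $C^*$ increases in direction $\pi/2$ by construction. The vectors along which a set increases form a convex cone, and $k\delta<\pi$. So it remains to treat the direction $\vartheta$. Let $(x,y)\in C^*$, so that $\nu(C_x)\geq\bPhi(y)$. Let $t>0$ and $h=t|\tan\vartheta|$.
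\begin{itemize}
\item If $\vartheta\geq0$, then $C_{x+t}\supseteq C_x+h$. By (F2), $(x+t,y+h)\in C^*$.
\item If $\vartheta<0$, then $-\vartheta\leq\pi/2-\delta$ because $k\leq N-1$. Hence $C$ increases in all directions in $[\vartheta,-\vartheta]$, and $C_{x+t}\supseteq C_x+[-h,h]$. By (F2), $(x+t,y-h)\in C^*$.
\end{itemize}
This completes the induction.

Put $B=B^{N-1}$ and $\eta=\tan\delta$. We have shown that $B+K\subseteq B$ for the cone $K=\{(x,y):x\geq\eta|y|\}$. If $B$ is $\emptyset$ or $\R^2$, the claim is trivial. Otherwise, $B$ contains a translate of $K$ and its complement contains a translate of $-K$. So $B$ meets the horizontal axis in a half-line with a finite endpoint $x_0$, and
\[
\{x>x_0+\eta|y|\}\subseteq B\subseteq\{x\geq x_0-\eta|y|\}.
\]
Therefore $B$ differs from $\{x\geq x_0\}$ by a set of measure at most $\nu_2(|x-x_0|\leq\eta|y|)\leq\eta$. The half-planes $H$ and $\{x\geq x_0\}$ are nested and $\nu_2(H)=\nu_2(B)$, so they also differ by at most $\eta$.
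\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
\emph{Step 1: Families of planar sets.} Consider families $A$ of sets $A_i(w)\subseteq\R^2$, indexed by $i\leq n$ and $w\in\R^n$, whose indicators are jointly Borel in $(x,y,w)$. Call $A$ \emph{regular} if
\begin{align}
A_i(w+t\Sigma_i)=A_i(w)\quad(t\in\R),\qquad A_i(w+t\Sigma_k)\supseteq A_i(w)\quad(t\geq0,\ k\leq n). \label{eq:regular}
\end{align}
Rotating or symmetrizing every set of a family preserves measurability, by Fubini's theorem, and it preserves regularity. We write $QA$ and $A^*$ for the resulting families. Define
\begin{align*}
A_i^0(w)&=\{(x,y):\bPhi(y)\leq u_i(\pi_iw+x\Sigma_i)\},\\
\bar A_i(w)&=\{(x,y):\bPhi(x)\leq\bar u_i(w)\}.
\end{align*}
Note that $\nu_2(A_i^0(w))=\bar u_i(w)$. The family $A^0$ is regular. Indeed, $\pi_i\Sigma_i=0$, and the $j$-th coordinate of $\pi_i\Sigma_k$ is $\Sigma_{jk}-\Sigma_{ji}\Sigma_{ik}$. This is zero for $j=i$ and nonnegative for $j\notin\mathcal{Y}_i$, so \eqref{eq:regular} follows from Definition \ref{def:mono}.

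Let $X,Y,W'$ be independent $N(0,\Sigma)$ vectors. For $e=(e_1,e_2)$ with $|e|<1$, put $W=e_1X+e_2Y+\sqrt{1-|e|^2}\,W'$ and
\[
\Psi(A,e)=\Prob\big((X_i,Y_i)\in A_i(W)\text{ for some } i\big).
\]
The vector $(X,Y,W)$ has a nondegenerate Gaussian density $p_e$, and
\[
1-\Psi(A,e)=\int Fp_e,\qquad F(x,y,w)=\prod_{i=1}^n\chi_i(x_i,y_i,w),
\]
where $\chi_i(x_i,y_i,w)=\ind\{(x_i,y_i)\notin A_i(w)\}$. All derivatives of $p_e$ are integrable, locally uniformly in $e$. Hence $\Psi(A,\cdot)$ is smooth, and its derivatives on compact subsets of $\{|e|<1\}$ are bounded uniformly in $A$.

\medskip\noindent\emph{Step 2: If $A$ is regular and all its sets increase in direction $\pi/2$, then $\partial_{e_2}\Psi(A,e)\leq0$.} We follow Slepian's method \citep{Slepian}. The parameter $e_2$ enters the covariance only through $\mathrm{Cov}(Y,W)=e_2\Sigma$. The heat equation for Gaussian densities therefore gives
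\[
\partial_{e_2}p_e=\sum_{k=1}^n\partial_{y_k}(\Sigma_k\cdot\nabla_w)\,p_e .
\]
Let $\Delta_{k,h}F$ be the mixed second difference of $F$ under the shifts $y_k\mapsto y_k+h$ and $w\mapsto w+h\Sigma_k$. Difference quotients of $p_e$ converge in $L^1$, so a change of variables yields
\[
-\partial_{e_2}\Psi(A,e)=\sum_{k=1}^n\lim_{h\downarrow0}h^{-2}\int(\Delta_{k,h}F)\,p_e .
\]
Only the factor $\chi_k$ depends on $y_k$, and by \eqref{eq:regular} it is unaffected by the shift of $w$. Hence
\[
\Delta_{k,h}F=\big[\chi_k(x_k,y_k+h,w)-\chi_k(x_k,y_k,w)\big]\Big[\prod_{i\neq k}\chi_i(x_i,y_i,w+h\Sigma_k)-\prod_{i\neq k}\chi_i(x_i,y_i,w)\Big].
\]
The first bracket is nonpositive because $A_k(w)$ increases in direction $\pi/2$. The second is nonpositive by \eqref{eq:regular}. Thus $\Delta_{k,h}F\geq0$, which proves the claim.

\medskip\noindent\emph{Step 3: One rotation and one symmetrization.} Fix $s\in(0,1)$ and $e=(s,0)$, and let $A$ be as in Step 2. Applying $Q^{-1}$ to every pair $(X_i,Y_i)$ gives again two independent $N(0,\Sigma)$ vectors. Their covariances with $W$ are $s\cos\delta\,\Sigma$ and $s\sin\delta\,\Sigma$. Hence $\Psi(QA,e)=\psi(\delta)$, where
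\[
\psi(\vartheta)=\Psi\big(A,(s\cos\vartheta,s\sin\vartheta)\big).
\]
By Step 2, $\psi'(0)\leq0$. By Step 1, $|\psi''|\leq M$ for a constant $M$ that depends only on $s$ and $\Sigma$. So $\Psi(QA,e)\leq\Psi(A,e)+M\delta^2$.

Since $e_2=0$, the vector $Y$ is independent of $(X,W)$. We condition on $(X,W)$ and apply (F1) to the sections $E_i=(QA_i(W))_{X_i}$. This gives $\Psi((QA)^*,e)\leq\Psi(QA,e)$, and therefore
\begin{align}
\Psi\big((QA)^*,e\big)\leq\Psi(A,e)+M\delta^2. \label{eq:onestep}
\end{align}

\medskip\noindent\emph{Step 4: Iteration.} Put $A^k=(QA^{k-1})^*$. Every $A^k$ satisfies the assumptions of Step 2, so \eqref{eq:onestep} yields
\[
\Psi(A^{N-1},e)\leq\Psi(A^0,e)+M\pi\delta .
\]
The sets $\bar A_i(W)$ and $A_i^{N-1}(W)$ depend on $W$ only through $\pi_iW$, which is independent of $(X_i,Y_i)$. Lemma \ref{lem:plane} and a union bound thus give
\[
\Psi(\bar A,e)\leq\Psi(A^{N-1},e)+2n\tan\delta .
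\]
Letting $N\to\infty$, we obtain $\Psi(\bar A,e)\leq\Psi(A^0,e)$. With $X^{i,s}=\pi_iW+X_i\Sigma_i$ and $f_i(z)=\ind\{\bPhi(z_i)\leq\bar u_i(z)\}$, this reads
\begin{align}
\E\max_if_i(X^{i,s})\leq\E\,D\big(u_1(X^{1,s}),\ldots,u_n(X^{n,s})\big). \label{eq:almost}
\end{align}

\medskip\noindent\emph{Step 5: The limit $s\uparrow1$.} Each $X^{i,s}$ has distribution $N(0,\Sigma)$ and converges almost surely to $X$. Bounded continuous functions are dense in $L^1$ of this distribution, so $f(X^{i,s})\to f(X)$ in $L^1$ for every bounded Borel function $f$. Both the maximum and $D$ are $1$-Lipschitz in each coordinate. Hence \eqref{eq:almost} converges to the asserted inequality.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:design}]
The first claim follows from $\Sigma_{jk}\geq0$. For the second, take the outcome variance to be $1$. The differences of means have covariances $c_{jk}=1/\max(N_j,N_k)$ for $j\neq k$, and $c_{ii}=1/n_i+1/N_i$. We need $c_{ji}c_{ik}\leq c_{ii}c_{jk}$. This holds for every covariance matrix if two of the indices coincide. For distinct indices, the larger of $c_{ji}$ and $c_{ik}$ is at most $1/N_i\leq c_{ii}$, and the smaller equals $1/\max(N_i,N_j,N_k)\leq c_{jk}$.
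\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Z=\mu+X$. Fix $i\in I_0$ and condition on $\pi_iZ$. Put $f(x)=(u_i+v_i)(\pi_iZ+x\Sigma_i)\in[0,1]$ and $c=\bPhi^{-1}(\alpha_i)$. The function $f(x)-\ind\{x\geq c\}$ integrates to zero against $\varphi$. It is nonnegative for $x<c$ and nonpositive for $x\geq c$. Since $\varphi(x-\mu_i)/\varphi(x)$ is nonincreasing, it follows that
\[
\bPhi(c-\mu_i)\leq\int f(x)\varphi(x-\mu_i)\,dx=\hat u_i+\hat v_i,
\]
where $\hat u_i=\E[u_i(Z)\mid\pi_iZ]$ and $\hat v_i=\E[v_i(Z)\mid\pi_iZ]$. Rejection of $H_i$ means $X_i\geq c-\mu_i$, and so implies $\bPhi(X_i)\leq\hat u_i+\hat v_i$. The variable $\bPhi(X_i)$ is uniform and independent of $(\hat u_i,\hat v_i)$. Therefore
\[
\FWER\leq\Prob\big(\bPhi(X_i)\leq\hat u_i\text{ for some } i\in I_0\big)+\sum_{i\in I_0}\E\,\hat v_i .
\]
The charges $z\mapsto u_i(\mu+z)$ are monotone. Their averages in the sense of Theorem \ref{thm:sym}, evaluated at $X$, are the $\hat u_i$. That theorem bounds the first term by $\E\,D(u_1(Z),\ldots,u_n(Z))$. Since $\E\,\hat v_i=\E\,v_i(Z)$, we obtain \eqref{eq:bound}.
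\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conf}]
Take $u_i=T_ia_i$ and $v_i=T_ib_i$. The condition implies $u_i+v_i\leq\alpha$, because $D(u)\geq\min(u_i,1)$. By Lemma \ref{lem:design}, $u_i$ is monotone. Moving along $\Sigma_i$ does not change the coordinates with $\Sigma_{ij}=0$, so $a_i$ and $b_i$ are constant in the integral \eqref{eq:level}. That integral therefore equals $(\tau_i-\lambda_i)(a_i+b_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Fix $t$. Let $\mu_i=0$ if $t_i=1$, and let the other means tend to $+\infty$. With probability tending to one, $T\leq t$ and hence $\alpha_i(T)\geq\alpha_i(t)$ for all $i$. Thus
\[
\alpha\geq\FWER\geq D\big(t_1\alpha_1(t),\ldots,t_n\alpha_n(t)\big)-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By \eqref{eq:L} and $T\leq T^+$, induction gives $a_i,b_i\geq0$. Raising the $j$-th argument of $L_i$ by $\varepsilon$ raises $L_i$ by at most $g_{j,i}\varepsilon$. Hence $\sum_{j<i}g_{j,i}a_j-L_i(T^+a)$ is nondecreasing in $a$ and nonincreasing in $T^+$. By induction, $a_i$ is a nonincreasing function of those $T_j^+$ for which a path of positive weights leads from $j$ to $i$. So $u_i=T_ia_i$ is monotone.

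To verify \eqref{eq:cond}, put $s_i=a_i+b_i$. Adding the two recursions gives
\begin{align}
s_i=\alpha\gamma_i+\sum_{j<i}g_{j,i}s_j-L_i(u)-\sum_{j<i}g_{j,i}v_j. \label{eq:s}
\end{align}
Let $h_j=1-\sum_{j<i\leq n}g_{j,i}\geq0$. Summing \eqref{eq:s} over $i\leq n$ yields
\[
\sum_jh_js_j+\sum_iL_i(u)+\sum_j(1-h_j)v_j\leq\alpha .
\]
Since $s_j\geq u_j+v_j$ and $u_j\geq\Prob(U_j\leq u_j)$, it follows that
\[
\E\Big[\sum_jh_j\ind\{U_j\leq u_j\}+\sum_i\max_{j<i}g_{j,i}\ind\{U_j\leq u_j\}\Big]+\sum_jv_j\leq\alpha,
\]
where the expectation is over $U$ only. If $U_k\leq u_k$ for some $k$, the expression in brackets is at least $h_k+\sum_{k<i\leq n}g_{k,i}=1$. So the expectation is at least $D(u)$. This proves \eqref{eq:cond}, which also gives $u_i+v_i\leq\alpha$, and Theorem \ref{thm:main} applies.

Now let the weights respect the conflict sets. If $j\in\mathcal{X}_i$, then $g_{j,k}=0$ for all $j<k\leq i$, so no path leads from $j$ to $i$. By Lemma \ref{lem:design} the weights are allowed. Moreover, $s_i$ depends only on statistics uncorrelated with $Z_i$, whence $\alpha_i=(\tau_i-\lambda_i)s_i$. By \eqref{eq:s} and \eqref{eq:L},
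\[
s_i\geq\alpha\gamma_i+\sum_{j<i}g_{j,i}(1-T_j)s_j,
\]
and $s_i\geq\tilde\alpha_i$ follows by induction. If $g_{j,i}u_j>0$ for two indices, the two events $\{U_j\leq u_j\}$ intersect with positive probability, so the inequality in \eqref{eq:L} is strict.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
Write $X_t=Z_t-\mu_t=\sqrt\rho\,\xi_0+\sigma\xi_t$ with independent standard normal variables $\xi_t$. For $\kappa>0$ and $c=\kappa/(2\sigma)$,
\[
D(d_1,\ldots,d_n)\leq\bPhi\Big(\frac{\kappa}{2\sqrt\rho}\Big)+\sum_{t\geq1}\bPhi\big(c+\sqrt{2\log t}\big)\leq\bPhi\Big(\frac{\kappa}{2\sqrt\rho}\Big)+e^{-c^2/2}\sum_{t\geq1}\frac{e^{-c\sqrt{2\log t}}}{t}.
\]
The series converges, and the bound tends to $0$ as $\kappa\to\infty$. So a suitable $\kappa$ exists. All $\mathcal{Y}_i$ are empty and $(d_t)$ is decreasing, so the charges are monotone. The nonzero charges are $d_1,d_2,\ldots$ in this order, and exchangeability gives \eqref{eq:cond}.

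(a) Let $\theta=\sqrt{2r\log n}$, $\ell=(\log n)^{1/4}$ and $z_\lambda=\bPhi^{-1}(\lambda)$. Fix a false $H_i$; all estimates are uniform in $i\leq n$. With probability tending to one, $|\xi_0|\leq\ell$ and $|X_i|\leq\ell$. On this event, $P_i=n^{-r+o(1)}$.

We restrict the integral \eqref{eq:level} to $x\in(z_\lambda-1,z_\lambda)$. For a false $H_j$ with $j<i$, the $j$-th coordinate of $\pi_iZ+x\Sigma_i$ is
\[
Z_j+\rho(x-Z_i)=\sigma^2\theta+\sigma\xi_j+O(\ell).
\]
It can be below $z_\lambda$ only if $\xi_j\leq-\sigma\theta+C\ell$, for a constant $C$. The expected number of $j\leq n$ with this property is $n^{1-\sigma^2r+o(1)}$. Put $q=\max\{\beta,1-\sigma^2r\}$. By Markov's inequality, with probability tending to one, $t(i)\leq n^{q+o(1)}$ for all these $x$. Then $\alpha_i\geq n^{-\sigma^2q+o(1)}$. The assumption on $r$ is equivalent to $r>\sigma^2q$, so $H_i$ is rejected with probability tending to one.

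(b) Let $c_k$ be the $(1-\alpha)$-quantile of $\max_{t\leq k}X_t$. Fix $\eta\in(0,1/2)$ and put $k=\lceil\eta n\rceil$. Then $c_k=(\sigma+o(1))\sqrt{2\log n}$. For $r<\sigma^2$, the expected number of statistics with $Z_i\geq c_k$ is therefore $o(n)$. For large $n$, the first $k$ steps of the step-down test use critical values of at least $c_k$, so it makes fewer than $k$ rejections with probability tending to one. A valid procedure with fixed levels has fewer than $k$ critical values below $c_k$. In both cases the average power is at most $\eta+o(1)$, and $\eta$ was arbitrary.

(c) All earlier p-values conflict with $P_i$, so the levels are fixed. All hypotheses are retained with positive probability, so $\sum_i\alpha_i\leq\alpha$. Hence fewer than $k$ critical values lie below $\bPhi^{-1}(\alpha/k)=(1+o(1))\sqrt{2\log n}$, and we conclude as in (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
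Let $\mu=0$ and $\Sigma_{12}=\Sigma_{23}=1/2$, with all other correlations zero. Take $\lambda_i=0$, $\tau_i=1$ and $b=0$. Define $p$ and $q$ by
\[
D(0,\alpha/2,p,0)=D(0,\alpha/2,0,q)=\alpha .
\]
Then $q(1-\alpha/2)=\alpha/2$. Also $p>q$, since a bivariate normal orthant probability is strictly increasing in the correlation.

Let $E=\{Z_1<-x\}$ and $R=\{P_2\leq\alpha/2\}$. Use the levels $a=(0,\alpha/2,p,0)$ on $E$ and $a=(0,\alpha/2,0,q)$ otherwise. All assumptions of Corollary \ref{cor:conf} hold, except that $a_3$ is not nonincreasing in $P_1$. We have
\begin{align*}
\FWER&=\alpha/2+\Prob(E\cap R^c\cap\{P_3\leq p\})+q\,\Prob(E^c\cap R^c)\\
&\geq\alpha/2+p\,\Prob(E)-\Prob(E\cap R)+q\big(1-\alpha/2-\Prob(E)\big)\\
&=\alpha+\Prob(E)\big(p-q-\Prob(R\mid E)\big).
\end{align*}
As $x\to\infty$, $\Prob(R\mid E)\to0$. So the FWER exceeds $\alpha$ for large $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
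Let $J$ be a set of indices such that $(a_i)_{i\in J}$ is independent of $(Z_i)_{i\in J}$. Given $(a_i)_{i\in J}$, the charge $T_ia_i$ depends only on $Z_i$ and is thus monotone. Applying \eqref{eq:bound} conditionally to the hypotheses in $J$ gives
\begin{align}
\Prob(\text{a false rejection occurs in } J)\leq\E\,D(Ta\ind_J). \label{eq:window}
\end{align}
Part (a) follows by summing over $J=B_l$.

For (b), consider the windows $J_l=B_l\cup\cdots\cup B_{l+m-1}$ for $l\geq2-m$, where blocks that do not exist are empty. The levels in $J_l$ depend only on the blocks up to $B_{l-2}$, so \eqref{eq:window} applies. Every hypothesis lies in $m$ windows, and hence
\[
m\cdot\FWER\leq\E\sum_lD(Ta\ind_{J_l}).
\]
Fix a vector $u$ with $D(u)\leq d$, where $d=\alpha/(1+\alpha+1/m)$. Call a block \emph{hit} if it contains an index $i$ with $U_i\leq u_i$. Then $\sum_lD(u\ind_{J_l})$ is the expected number of windows that contain a hit block.

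Let $l_1$ be the index of the first hit block, and $l_{k+1}$ the first index $l\geq l_k+2$ of a hit block. Let $K$ be the number of indices so chosen. Every hit block belongs to one of the pairs $(B_{l_k},B_{l_k+1})$, and each pair meets at most $m+1$ windows. The event $\{l_k=l\}$ is independent of the blocks from $B_{l+2}$ onwards, so $\Prob(K\geq k)\leq d^k$. Consequently,
\[
\sum_lD(u\ind_{J_l})\leq(m+1)\frac{d}{1-d}=m\alpha .
\]
Taking $u=Ta$ gives $\FWER\leq\alpha$.
\end{proof}

\end{document}
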